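\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\IJ}{\langle I;J\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Vector fields on the line in characteristic $2$]
{Cohomology of Lie algebras of vector fields on the line in characteristic $2$
via the de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_k$ be the Lie algebra of polynomial vector fields on the line vanishing
to order at least $k+1$ at the origin, over a field of characteristic $2$.
For every $k\ge-1$ we write down an isomorphism between the cochain complex of
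$L_k$ and a polynomial de Rham complex. This gives a short, self-contained proof
of Weinstein's analog of Goncharova's theorem for all $k$ at once.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $\mathbb F$ be a field and let $k\ge-1$. The vector fields
$e_i=x^{i+1}\frac{d}{dx}$ with $i\ge k$ span a graded Lie algebra
$L_k(\mathbb F)$, in which
\[
[e_i,e_j]=(j-i)\,e_{i+j}.
\]
We study its cohomology with trivial coefficients and finite support. This is the
direct sum of the spaces $H^q_{(n)}$ of dimension $q$ and degree $n$.

In characteristic $0$ these spaces were found by L.~V.~Goncharova \cite{G}; see also
\cite{F}. Answering a question of D.~B.~Fuchs, F.~V.~Weinstein \cite{W} described them
in characteristic $2$: for $k\ge1$ they have a basis indexed by certain marked
partitions. His proof is written out for $k=1$. It straightens cochains by
quadratic relations, along a partial order studied in \cite{W2}, and obtains the
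independence of the resulting spanning set from a partition identity proved
bijectively in \cite{W1}. For $k>1$, an induction on $k$ is indicated but not
carried out. We know of no other proof.

Here we show that the cochain complex is isomorphic to a de Rham complex whose
monomials are the marked partitions, so that its cohomology is read off from the
formula $d(u^m)=mu^{m-1}du$. The isomorphism rests on two short lemmas. In the
first, a determinant replaces the generators of odd degree by polynomial
variables. In the second, a chain of three ideals gives a basis of the resulting
algebra. No straightening, partition identity or induction on $k$ is needed, and
the cases $k=0,-1$ require no separate treatment.

The statement of the theorem and the terminology for partitions are Weinstein's.
The tools have the following origins. The determinant is that of Jacobi and Trudi
\cite[I.3]{M}; as a map from exterior to symmetric powers it is a form of the
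Wronskian isomorphism, known to hold in every characteristic \cite{MW}.
Symmetric functions have often been used to model cochains of such Lie algebras;
a recent instance, for a current algebra over $\mathbb C$, is \cite{Kh}.
Lemma~\ref{cartier} is the monomial case of Cartier's theorem \cite[Theorem 7.2]{K}.
The induction in Lemma~\ref{adm} and the leading term argument in \S\ref{s:eps}
are in the spirit of the theory of principal subspaces \cite{FS,CLM}. The dimension
count implicit in Lemma~\ref{adm} is a limiting case of the trinomial identity
that is lifted to an isomorphism in \cite{GMSW}. None of these results is assumed below.

We fix the complex in \S\ref{s:complex} and translate partitions into monomials in
\S\ref{s:part}. The isomorphism is built in \S\ref{s:basis}. In \S\ref{s:coh} we
deduce the main theorem (Theorem~\ref{main}, which for $k\ge1$ is
\cite[Theorem 5.6]{W}). For $k=1$, Weinstein names particular cocycles
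\cite[Theorem 4.7]{W}, and in \S\ref{s:eps} we check that these also give a basis.
The cases $k=0,-1$ are spelled out in \S\ref{s:low}.

\smallskip
\noindent\textbf{Notation.}
We work over the field $\Z$ of two elements and write $L_k$ for $L_k(\Z)$; other
fields of characteristic $2$ are reached by extension of scalars. Exterior
algebras over $\Z$ are commutative, and we omit the sign $\wedge$. The \emph{weight}
of a product of indexed factors is the sum of their indices. The sign $\prec$
denotes the lexicographic order on integer sequences of the same length.

\section{\bf The complex $C^*(L_k)$}\label{s:complex}

Fix $k\ge-1$, and let $e_i$ also denote the linear form dual to the vector $e_i$.
Then $C^*(L_k)$ is the exterior algebra on $e_k,e_{k+1},\dots$, and
$C^q_{(n)}(L_k)$ is spanned by the products of $q$ generators with total weight $n$.
The coboundary operator is the derivation $\delta$ given by
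$\delta e_n=\sum(j-i)\,e_ie_j$, the sum being over $i+j=n$, $k\le i<j$.

Put $e_j=0$ for $j<k$. Since $j-i\equiv n \pmod 2$, we have
\begin{equation}\label{de}
\delta e_i=0\quad(i\text{ even}),\qquad
\delta e_j=\sum_{i\ge k,\ i\text{ even}}e_i\,e_{j-i}\quad(j\text{ odd}).
\end{equation}

\section{\bf Partitions}\label{s:part}

The next two definitions are those of \cite{W}, except that we allow $k\le0$ and
the empty partition.

\begin{definition}
A \emph{regular $k$-partition} is a sequence of integers
$I=\langle i_1,\dots,i_r\rangle$, its \emph{parts}, with $i_1\ge k$ and
$i_{s+1}-i_s\ge2$. It has \emph{length} $|I|=r$ and \emph{degree}
$\|I\|=i_1+\dots+i_r$. It is \emph{dense} if all the differences $i_{s+1}-i_s$
equal $2$, and \emph{special} if $i_r<2(k+r-1)$.

The \emph{simple components} of $I$ are its longest special initial segment, if
there is one, and the maximal dense segments of what remains. We denote by $R_k(n)$
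the set of regular $k$-partitions of degree $n$ in which every non-special simple
component has even degree, and put $R_k=\bigcup_nR_k(n)$.
\end{definition}

\begin{definition}
A part of $I$ is \emph{leading} if it is odd and is the first part of a non-special
simple component. The number of leading parts is $\ind_k(I)$. A \emph{regular marked
$k$-partition} is a pair $\IJ$, where $J$ is any set of leading parts of $I$.
\end{definition}

These notions become simpler after subtracting a staircase. Put
\[
v(I)=(v_1,\dots,v_r),\qquad v_s=i_s-2(s-1).
\]
The map $v$ preserves $\prec$ and is a bijection from regular $k$-partitions to
sequences $k\le v_1\le\dots\le v_r$. The special component consists of the parts
with $v_s<2k$. Each of the other components consists of the parts with one given
value $v_s\ge2k$. Call an integer \emph{active} if it is odd and greater than $2k$.
Then the leading parts correspond to the distinct active values in $v(I)$, and
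\begin{equation}\label{even}
I\in R_k\iff\text{every active value occurs in $v(I)$ an even number of times.}
\end{equation}

\begin{definition}
Let
\[
\Omega=\Z[u_v: v\ge k]\otimes\Lambda(du_v: v\text{ active}).
\]
Its differential is the derivation $d$ that takes $u_v$ to $du_v$ for active $v$ and
kills all other generators. Put $u_v=0$ for $v<k$. For a regular marked
$k$-partition $\IJ$, let $u_{\IJ}$ be obtained from $u_I=u_{v_1}\cdots u_{v_r}$ by
replacing the factor $u_{v_s}$ with $du_{v_s}$ whenever $i_s\in J$.
\end{definition}

Thus the $u_{\IJ}$ are all the monomials of $\Omega$, each listed once.

\begin{lemma}\label{cartier}
The monomials $u_{\IJ}$ with $I\in R_k$ are cocycles, and their classes form a basis
of the cohomology of $\Omega$. None of them occurs in a coboundary.
\end{lemma}

\begin{proof}
The monomials with a given $I$ span a subcomplex, and $\Omega$ is the direct sum of
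these subcomplexes. Each of them is a tensor product with one factor for every
value $v$ in $v(I)$. If $v$ occurs $m$ times, this factor is the line spanned by
$u_v^m$ for inactive $v$, and the two-term complex $u_v^m\mapsto m\,u_v^{m-1}du_v$
for active $v$. By \eqref{even}, the product has zero differential if $I\in R_k$,
and has an acyclic factor otherwise.
\end{proof}

We shall use the following observation to find leading terms of determinants.

\begin{lemma}\label{lex}
Let $I$ be a regular $k$-partition of length $r$, let
$I'=(i'_1,\dots,i'_r)\preceq I$, and let $\pi$ be a permutation of $1,\dots,r$.
Unless $I'=I$ and $\pi=\mathrm{id}$, the non-decreasing rearrangement of the
sequence $\big(i'_s-2(\pi(s)-1)\big)_{s}$ is $\prec v(I)$.
\end{lemma}

\begin{proof}
The order $\prec$ is compatible with addition, the identity is the least
permutation, and sorting a sequence does not increase it.
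\end{proof}

\section{\bf A basis of the complex $C^*(L_k)$}\label{s:basis}

\begin{definition}
For an even $a\ge0$ and an odd $b$, let
\[
A(a,b)=\Lambda(e_a,e_{a+2},\dots)\otimes\Z[u_b,u_{b+2},\dots],
\]
and let $A_p(a,b)$ be its part of degree $p$ in the variables $u_j$. Put $u_j=0$ for
odd $j<b$, and define a derivation $\delta$ by
\begin{equation}\label{du}
\delta e_i=0,\qquad \delta u_j=\sum_{i\ge a,\ i\text{ even}}e_i\,u_{j-i}.
\end{equation}
We write $A$ for the algebra $A(a,b)$ with $\{a,b\}=\{k,k+1\}$.
\end{definition}

Note that $(\delta u_j)^2=0$ for all $j$, that $\delta u_j=0$ for $j<a+b$, and that
$\delta u_{a+b}=e_au_b$.

\begin{lemma}\label{JT}
For odd $j_1,\dots,j_p$ and a product $c$ of generators with even indices, put
\[
\Phi(c\,e_{j_1}\cdots e_{j_p})=c\,\det\big(u_{j_s-2(h-1)}\big)_{s,h=1}^p .
\]
Then $\Phi:C^*(L_k)\to A$ is a linear isomorphism commuting with $\delta$.
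In particular, $\delta^2=0$ on $A$.
\end{lemma}

\begin{proof}
The map is well defined because the determinant is alternating in its rows. The row
attached to $e_j$ is $\mathbf r_j=(u_j,u_{j-2},\dots,u_{j-2(p-1)})$. It vanishes for
$j<k$, and \eqref{du} gives $\delta\mathbf r_j=\sum_i e_i\,\mathbf r_{j-i}$, the same
rule as \eqref{de}. A derivation acts on a determinant one row at a time, so
$\delta\Phi=\Phi\delta$.

Odd numbers $k\le j_1<\dots<j_p$ form a regular $k$-partition $I$. By
Lemma~\ref{lex}, the determinant is $u_I$ plus monomials $u_{I'}$ with $I'\prec I$.
Here $I'$ also has odd parts, and it has the same length and degree as $I$.
So the matrix of $\Phi$ consists of finite unitriangular blocks.
\end{proof}

\begin{definition}
A product
\[
u_{j_1}\cdots u_{j_l}\;\delta u_{j_{l+1}}\cdots\delta u_{j_p}\;e_{i_1}\cdots e_{i_m}
\qquad(0\le l\le p,\ m\ge0),
\]
with the $j$'s odd and the $i$'s even, is \emph{admissible} in $A_p(a,b)$ if
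\[
b\le j_1\le\dots\le j_l,\qquad a+b\le j_{l+1}<\dots<j_p,\qquad
a+2p\le i_1<\dots<i_m .
\]
\end{definition}

\begin{lemma}\label{adm}
The admissible products form a basis of $A_p(a,b)$.
\end{lemma}

\begin{proof}
We use induction on $p$, for all $a$ and $b$ at once; the case $p=0$ is clear. For
given $p\ge1$, $a$ and weight $n$, we use descending induction on $b$. If $pb>n$,
there are neither monomials nor admissible products of weight $n$.

For the inductive step, consider the ideals
\[
(1)\supset(u_b)\supset(e_au_b)\supset 0
\]
of $A(a,b)$. The first successive quotient is $A(a,b+2)$. Multiplication by $u_b$
and by $e_au_b=\delta u_{a+b}$ identifies $A(a,b)/(e_a)=A(a+2,b)$ with the second
and the third, respectively. Setting $u_b=0$ or $e_a=0$ takes each $\delta u_j$ to
the element $\delta u_j$ of the smaller algebra.

Since $a+2p=(a+2)+2(p-1)$, the admissible products in $A_p(a,b)$ fall into three
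corresponding classes:
\begin{enumerate}
\item those with neither $u_b$ nor $\delta u_{a+b}$ as a factor, which are the
products admissible in $A_p(a,b+2)$;
\item those with $u_b$ but not $\delta u_{a+b}$, which are $u_b$ times the products
admissible in $A_{p-1}(a+2,b)$;
\item those with $\delta u_{a+b}$, which are $\delta u_{a+b}$ times the products
admissible in $A_{p-1}(a+2,b)$.
\end{enumerate}
By induction, for the given $p$ and $n$ these classes give bases of the three
quotients.
\end{proof}

Write a monomial of $\Omega$ as $\omega\,u_{w_1}\cdots u_{w_m}$, where
$w_1\le\dots\le w_m$ are even and $\omega$ is a product of $p$ factors $u_j$ or
$du_j$ with odd indices. Let $\overline\omega\in A$ be obtained from $\omega$ by
writing $\delta$ for $d$. Define a linear map $\Psi:\Omega\to A$ by
\[
\Psi(\omega\,u_{w_1}\cdots u_{w_m})=
\overline\omega\;e_{w_1+2p}\,e_{w_2+2(p+1)}\cdots e_{w_m+2(p+m-1)}.
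\]

\begin{theorem}\label{iso}
The map $\Phi^{-1}\Psi:\Omega\to C^*(L_k)$ is a linear isomorphism that takes $d$ to
$\delta$. It sends $u_{\IJ}$ to a cochain
\[
\gamma_{\IJ}:=\Phi^{-1}\Psi\big(u_{\IJ}\big)\in C^{\,|I|+|J|}_{(\|I\|)}(L_k).
\]
\end{theorem}

\begin{proof}
In $A$ we have $a+b=2k+1$, so an odd $j$ is active exactly when $j\ge a+b$. Hence
$\Psi$ maps the monomials bijectively onto the admissible products, and it is an
isomorphism by Lemma~\ref{adm}. The map $\omega\mapsto\overline\omega$ is
multiplicative, and $\overline{d\omega}=\delta\overline\omega$ because this holds
for generators. Since $d$ preserves $p$ and the factors with even indices are
cocycles, $\Psi d=\delta\Psi$. Lemma~\ref{JT} now gives the first claim.

Let $r=|I|=p+m$. Every monomial of $\Psi(u_{\IJ})$ has $r+|J|$ factors, and $\Phi$
preserves the number of factors. The map $\Psi$ raises the weight by
$2\sum_{s=p}^{r-1}s$, and $\Phi^{-1}$ raises it by $2\sum_{s=0}^{p-1}s$. Together
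they restore the staircase that was subtracted from $I$.
\end{proof}

In particular, the $\gamma_{\IJ}$ form a basis of $C^*(L_k)$. Counting them, one
recovers the partition identity of \cite{W1} on which the proof in \cite{W} relies.

\section{\bf Computing the space $H^*(L_k)$}\label{s:coh}

\begin{theorem}\label{main}
Let $k\ge-1$. The cochains $\gamma_{\IJ}$, where $\IJ$ runs over the regular marked
$k$-partitions with $I\in R_k(n)$, are nonzero cocycles, and their classes form a
basis of $H^*_{(n)}(L_k)$. Those with $|I|+|J|=q$ give a basis of $H^q_{(n)}(L_k)$.
Consequently,
\[
\sum_{q}\dim H^q_{(n)}(L_k)\,t^q=\sum_{I\in R_k(n)}(1+t)^{\ind_k(I)}\,t^{|I|}.
\]
\end{theorem}

\begin{proof}
Carry Lemma~\ref{cartier} over to $C^*(L_k)$ by Theorem~\ref{iso}. The formula
follows because $J$ is an arbitrary subset of a set with $\ind_k(I)$ elements.
\end{proof}

For example, let $k=2$ and $I=\langle2,5,7\rangle$, a special partition. Then
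$u_I=u_3^2u_2$ and $\Psi(u_I)=u_3^2e_6$, so the corresponding cocycle is $e_3e_5e_6$.

\section{\bf The basis of $\eps$-monomials of the space $H^*(L_1)$}\label{s:eps}

Let $k=1$. The cocycles chosen in \cite{W} differ in general from the
$\gamma_{\IJ}$. They are defined as follows.

\begin{definition}
Let $\IJ$ be a regular marked $1$-partition with $I\in R_1$. Each non-special simple
component with odd parts has even length; cut it into consecutive pairs
$\langle j,j+2\rangle$. The \emph{$\eps$-monomial} $\eps_{\IJ}$ is the product of
\begin{enumerate}
\item $e_1e_3\cdots e_{2p-1}$ for the special component
$\langle1,3,\dots,2p-1\rangle$, if there is one;
\item $e_i$ for each even part $i$;
\item $\sum_{l\ge0}\widehat e_{j-2l}\,e_{j+2+2l}$ for each pair
$\langle j,j+2\rangle$.
\end{enumerate}
In (3), the hat means that $\delta$ is applied if $j\in J$, and is ignored otherwise.
\end{definition}

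\begin{theorem}\label{epsbasis}
The $\eps$-monomials $\eps_{\IJ}$ with $I\in R_1(n)$ and $|I|+|J|=q$ are nonzero
cocycles, and their classes form a basis of $H^q_{(n)}(L_1)$.
\end{theorem}

\begin{proof}
The map $\Phi$ takes the three kinds of factors to $u_1^p$, to $e_i$, and to the
telescoping sum
\[
\sum_{l\ge0}\big(\widehat u_{j-2l}\,u_{j+2l}+\widehat u_{j-2l-2}\,u_{j+2l+2}\big)
=\widehat u_j\,u_j .
\]
These are cocycles of $A$. So each factor is a cocycle, and $\eps_{\IJ}$ is a cocycle
in $C^q_{(n)}(L_1)$. By Theorem~\ref{main} there are $\dim H^q_{(n)}(L_1)$ of them,
and it remains to prove that their classes are independent. For this we let the even
indices enter the determinant too.

Let $B=A[u_2,u_4,\dots]$, with $\delta u_i=0$ for even $i$. By Lemma~\ref{adm}, the
admissible products multiplied by monomials in $u_2,u_4,\dots$ form a basis of $B$.
The basis elements with no factor $e_i$ span a copy of $\Omega$, with
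$du_j=\delta u_j$, and the others span a complementary subcomplex. Hence the
projection $B\to\Omega$ commutes with the differentials.

Adjoin to $B$ exterior generators $\theta_0,\theta_1,\dots$ with $\delta\theta_h=0$,
and put $\rho_i=\sum_{h\ge0}u_{i-2h}\theta_h$. Define an algebra homomorphism
$\varphi:C^*(L_1)\to B\otimes\Lambda(\theta_0,\theta_1,\dots)$ by
\[
\varphi(e_i)=e_i+\rho_i\quad(i\text{ even}),\qquad
\varphi(e_j)=\rho_j\quad(j\text{ odd});
\]
this is possible because the right-hand sides have square zero. For odd $j$,
\[
\varphi(\delta e_j)-\delta\varphi(e_j)=\sum_{i\text{ even}}\rho_i\,\rho_{j-i}
=\sum_{g,h\ge0}\theta_g\theta_h\sum_{i\text{ even}}u_i\,u_{j-2g-2h-i}=0,
\]
since the inner sum is symmetric in $g,h$ and $\theta_h^2=0$. Also
$\delta\varphi(e_i)=0$ for even $i$. So $\varphi$ commutes with $\delta$. Let
$\Phi_r(c)\in\Omega$ be the projection of the coefficient of
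$\theta_0\cdots\theta_{r-1}$ in $\varphi(c)$. Then $\Phi_r\delta=d\Phi_r$.

Let $\widehat e_i$ stand for $e_i$ or $\delta e_i$, and $\widehat u_i$
correspondingly for $u_i$ or $du_i$. The element $\varphi(\widehat e_i)$ has degree
at most $1$ in the $\theta$'s, with linear part $\sum_h\widehat u_{i-2h}\theta_h$.
Therefore $\Phi_r$ kills every product of fewer than $r$ such factors, and
\[
\Phi_r(\widehat e_{i'_1}\cdots\widehat e_{i'_r})
=\det\big(\widehat u_{i'_s-2(h-1)}\big)_{s,h=1}^r ,
\]
where the hats in row $s$ are read as in the $s$th factor. Now $\eps_{\IJ}$ is a sum
of such products with $|I|$ factors. One of them has index sequence $I$, and the
others have index sequences $\prec I$. Thus $\Phi_r(\eps_{\IJ})=0$ if $|I|<r$. If
$|I|=r$, then Lemma~\ref{lex} gives
\[
\Phi_r(\eps_{\IJ})=u_{\IJ}+
\big(\text{monomials $u_{\langle I';J'\rangle}$ with $I'\prec I$}\big).
\]

Suppose that a nonempty sum of distinct $\eps$-monomials is a coboundary. Let $r$ be
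the largest length $|I|$ among its terms, and choose a term $\eps_{\IJ}$ with $|I|=r$
and $I$ greatest for $\prec$. Applying $\Phi_r$, we obtain a coboundary of $\Omega$
in which $u_{\IJ}$ occurs. This contradicts Lemma~\ref{cartier}.
\end{proof}

\section{\bf The spaces $H^*(L_0)$ and $H^*(L_{-1})$}\label{s:low}

In \cite{W} these spaces are expressed through $H^*(L_1)$ by exact sequences.
Theorem~\ref{main} gives bases of them directly. For $k\le0$ we have
$v_s\ge k\ge2k$, so there are no special components, and $R_k(n)$ is empty for
odd $n$. Hence $H^*_{(n)}(L_0)=H^*_{(n)}(L_{-1})=0$ for odd $n$.

For $k=-1$, $q=2$ and even $n\ge0$, the basis is indexed by the pairs of even parts
$0\le i<i'$ with $i+i'=n$, together with $\langle n/2-1,\,n/2+1\rangle$ when $4$
divides $n$. This gives $\dim H^2_{(n)}(L_{-1})=\lfloor n/4\rfloor+1$, in agreement
with the count of central extensions of $L_{-1}$ in \cite[\S7]{W}.

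\end{document}
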